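\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,hyperref}
\hypersetup{hidelinks,pdftitle={Metrizability of sums does not imply the axiom of choice}}
\setlist{nosep,leftmargin=2.6em}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Pow}{\mathcal P}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Ext}{\operatorname{Ext}}

\begin{document}
\begin{center}
{\Large Metrizability of sums does not imply\\[2pt] the axiom of choice\par}
\end{center}
\begin{center}
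Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove in ZF that all sums of metrizable spaces are metrizable if and only if they are all normal, and that both statements are equivalent to a selection principle for intersecting families of sets. These statements do not imply the Axiom of Choice, even together with dependent choices of any prescribed length. They also do not imply countable multiple choice. A test space turns a separation of two closed sets into an intersecting family. Conversely, such a family on the set of compatible metrics of a space determines a metric. For the independence results we build models in which a countably additive probability measure can be selected on the power set of every nonempty set.
\end{abstract}

\section{Introduction}

We work in ZF unless another theory is named. A metric on a space is \emph{compatible} if it induces the topology. Write DUM for the statement that every topological sum of metrizable spaces is metrizable, and DUMN for the statement that every such sum is normal. No metrics on the summands are given.

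A \emph{majority} on a nonempty set $Y$ is a family $\LL\subseteq\Pow(Y)$ with three properties: it is closed under supersets, any two of its members meet, and every increasing sequence $Z_0\subseteq Z_1\subseteq\cdots$ with union $Y$ has a term in $\LL$. To an index set $I$ we attach the following principle.
\begin{quote}
$(\ast)_I$ For every family $(Y_i)_{i\in I}$ of nonempty sets there is a family $(\LL_i)_{i\in I}$ such that $\LL_i$ is a majority on $Y_i$.
\end{quote}

\begin{theorem}\label{thm:char}
In ZF, for each set $I$, these three statements are equivalent.
\begin{enumerate}[label=(\roman*)]
\item Every sum of metrizable spaces indexed by $I$ is metrizable.
\item Every sum of metrizable spaces indexed by $I$ is normal.
\item $(\ast)_I$.
\end{enumerate}
\end{theorem}

Let RC, for \emph{random choice}, say that for every family $(Y_i)_{i\in I}$ of nonempty sets there is a family of countably additive probability measures $\mu_i:\Pow(Y_i)\to[0,1]$. The sets of measure greater than $1/2$ form a majority, so RC implies DUM. For an infinite well-ordered cardinal $\kappa$, the principle $\mathrm{DC}_\kappa$ says that for every $F:Y^{<\kappa}\to\Pow(Y)\setminus\{\varnothing\}$ there is $s:\kappa\to Y$ with $s(\xi)\in F(s\res\xi)$ for all $\xi<\kappa$. Multiple choice selects a nonempty finite subset of each member of a family of nonempty sets. Its restriction to countable families is CMC.

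\begin{theorem}\label{thm:model}
Let $\kappa$ be an infinite cardinal of $L$. Each of the following theories holds in an inner model of a set-generic extension of $L$, and this inner model has the same cardinals as $L$.
\begin{enumerate}[label=(\alph*)]
\item $\mathrm{ZF}+\mathrm{RC}+\mathrm{DC}_\kappa+\neg\mathrm{AC}$.
\item $\mathrm{ZF}+\mathrm{RC}+\neg\mathrm{CMC}$.
\end{enumerate}
In particular, if ZF is consistent, then $\mathrm{ZF}+\mathrm{DC}+\mathrm{DUM}$ does not prove AC, and $\mathrm{ZF}+\mathrm{DUM}$ does not prove CMC.
\end{theorem}

Van Douwen's nonnormal orderable space shows that DUMN needs some choice \cite{vD}. Howard, Keremedis, Rubin, and Rubin studied DUM and DUMN as choice principles \cite{HKRR}, and Tachtsis proved that DC does not imply DUMN \cite{T}. Finitely many compatible metrics can be added, so multiple choice implies DUM, and CMC implies its countable case. In ZF multiple choice is equivalent to AC \cite[Theorem 9.1]{Jech}. The countable case and the analogous statements for products are studied in \cite{KT,HT,KW}. For example, Howard and Tachtsis derive multiple choice for countable families of countable sets from the quasi-metrizability of countable products of quasi-metrizable spaces \cite{HT}. To our knowledge it has remained open whether DUMN implies DUM, whether DUM implies AC, and whether the countable sum and product statements imply CMC. The first answer is positive and the others are negative.

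Several ingredients are classical. Lemma~\ref{lem:frink} is Frink's metrization argument \cite{Frink}, which we repeat to show that it makes no choices. Using sets of large measure to reconcile different separations goes back to Nyikos \cite{Ny}. Solovay obtained measures on all sets of reals from the homogeneity of random forcing; see \cite{Sacks}. Pincus obtained dependent choices while keeping control of supports by adding generic enumerations of earlier parameters \cite{Pincus}, and Holy and Schilhan give modern treatments \cite{HS1,HS2}. Our model combines the last two ideas in a single generic structure.

\paragraph{Why is a metric easier to choose than a point?}
DUM amounts to choosing one element from each of a family of sets of compatible metrics. These sets are special because their elements can be combined. Given a majority on the compatible metrics, call two points close when a majority of the metrics put them close together. At a fixed point each metric satisfies the required estimates on a sufficiently small neighborhood. One neighborhood therefore works for a majority, and any two majorities of metrics have a metric in common. Section~2 shows that this suffices for metrization.

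We thus need a model in which a set can have a canonical measure without having a canonical element. Every set in the model is defined from finitely many random reals, and there is a least collection of parameters that does this. An element of the set may need further parameters. Resampling those parameters independently gives the measure. To retain dependent choices, we let a single parameter name $\kappa$ others. Section~3 arranges this so that two finitely generated collections of parameters always have a finitely generated intersection. Section~4 uses that property to obtain least supports.

\section{Majorities and the test space}

\subsection{A majority from a separation}

Fix a nonempty set $Y$. For $f:Y\to\omega$ write $\{f\le m\}$ for $\{y\in Y:f(y)\le m\}$. Put $H_\varepsilon=\{\varepsilon\}\times\omega^Y$ for $\varepsilon<2$, and let
\[
Q=\bigl\{(f,g,m,n)\in\omega^Y\times\omega^Y\times\omega\times\omega:\{f\le m\}\cap\{g\le n\}=\varnothing\bigr\}.
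\]
The space $X_Y$ is the disjoint union of $H_0$, $H_1$, and $Q$. The points of $Q$ are isolated. The remaining points have the basic neighborhoods
\begin{align*}
U_k(0,f)&=\{(0,f)\}\cup\{(f',g,m,n)\in Q:f'=f,\ m\ge k\},\\
U_k(1,g)&=\{(1,g)\}\cup\{(f,g',m,n)\in Q:g'=g,\ n\ge k\}.
\end{align*}
The sets $H_0$ and $H_1$ are closed and disjoint. Directly from the definitions,
\begin{equation}\label{eq:test}
U_k(0,f)\cap U_l(1,g)=\varnothing
\quad\Longleftrightarrow\quad
\{f\le k\}\cap\{g\le l\}\ne\varnothing.
\end{equation}

\begin{lemma}[The test space]\label{lem:test}
The space $X_Y$ is metrizable. A majority on $Y$ is uniformly definable from any disjoint open sets $O_0\supseteq H_0$ and $O_1\supseteq H_1$.
\end{lemma}
\begin{proof}
Fix $y\in Y$. The open sets $U_{f(y)}(\varepsilon,f)$ are pairwise disjoint. For centers on the same side this is immediate, and for centers on opposite sides it follows from \eqref{eq:test}. Every point outside their union is isolated. On $U_{f(y)}(0,f)$ give the center weight $0$ and give $(f,g,m,n)$ weight $2^{-m}$. Let the distance between distinct points be the larger of their weights. This is a compatible metric on that piece. Use the weights $2^{-n}$ on the other side, and let all remaining distances between distinct points be $1$. The result is a compatible metric on $X_Y$.

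Given $O_0$ and $O_1$, let $h(f)$ be the least $k$ such that $U_k(0,f)\subseteq O_0$ and $U_k(1,f)\subseteq O_1$. By \eqref{eq:test}, any two of the sets $\{f\le h(f)\}$ meet. Let $\LL$ be the family of their supersets. If $(Z_k)$ increases to $Y$, let $f(y)$ be the least $k$ with $y\in Z_k$. Then $Z_{h(f)}=\{f\le h(f)\}\in\LL$.
\end{proof}

\subsection{A metric from a majority}

For a relation $E$ on $X$, let $E[x]=\{y:(x,y)\in E\}$, and let $E^k$ be the $k$-fold composite. Neighborhoods need not be open.

\begin{lemma}[Frink's construction]\label{lem:frink}
Let $X$ be a $T_1$ space, and let $E_0\supseteq E_1\supseteq\cdots$ be symmetric relations on $X$. Suppose that each $E_n[x]$ is a neighborhood of $x$, and that each neighborhood of $x$ contains some $E_n^2[x]$. Then a compatible metric bounded by $1$ is uniformly definable from $(E_n)_{n<\omega}$.
\end{lemma}
\begin{proof}
If $E_n^2[x]\subseteq O$, $m\ge n$, and $E_m^2[x]\subseteq E_n[x]$, then $E_m^3[x]\subseteq O$. We may therefore put $n_0(x)=0$ and let $n_{r+1}(x)$ be the least $m>n_r(x)$ such that $E_m^3[x]\subseteq E_{n_r(x)}[x]$. Define
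\[
V_r(x)=E_{n_r(x)}[x],\qquad W_r=\bigcup_{x\in X}V_r(x)\times V_r(x).
\]
We have $V_r(x)\subseteq W_r[x]$. Also $W_r\subseteq E_r^2$, because $n_r(x)\ge r$. Hence the sets $W_r[x]$ form a neighborhood base at $x$.

Next, $W_{r+1}^2\subseteq W_r$. Suppose $u,v\in V_{r+1}(x)$ and $v,w\in V_{r+1}(y)$. By symmetry assume $m=n_{r+1}(x)\le n_{r+1}(y)$. The chain $x,v,y,w$ shows that $w\in E_m^3[x]\subseteq V_r(x)$. Since $u\in V_r(x)$ as well, $(u,w)\in W_r$.

Let $G_0=X\times X$ and $G_r=W_{2r}$ for $r>0$, so that $G_{r+1}^3\subseteq G_r$. Put
\[
\delta(x,y)=\inf\{2^{-r}:(x,y)\in G_r\}.
\]
Since $X$ is $T_1$, this vanishes only when $x=y$. Let $\rho(x,y)$ be the infimum of the sums $a=\sum_{j<p}\delta(x_j,x_{j+1})$ over finite chains from $x$ to $y$.

We show $\delta(x,y)\le2a$ by induction on $p$. Only the case $0<a<1/2$ needs proof. Split the chain at the link where the running sum first exceeds $a/2$. The parts before and after this link have sums at most $a/2$. By induction the endpoints of each of the three parts have $\delta$-distance at most $a$. All three pairs thus lie in $G_r$, where $r$ is least with $2^{-r}\le a$. Hence $(x,y)\in G_{r-1}$ and $\delta(x,y)\le2a$. It follows that $\delta/2\le\rho\le\delta$, so $\rho$ is a compatible metric.
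\end{proof}

\begin{lemma}[The metric of a majority]\label{lem:vote}
Let $X$ be metrizable, and let $\LL$ be a majority on the set $Y$ of its compatible metrics. A compatible metric bounded by $1$ is uniformly definable from $X$ and $\LL$.
\end{lemma}
\begin{proof}
Define decreasing symmetric relations by
\[
(x,y)\in E_n\quad\Longleftrightarrow\quad\{d\in Y:d(x,y)<2^{-n}\}\in\LL.
\]
To check the hypotheses of Lemma~\ref{lem:frink}, fix $x$ and a decreasing neighborhood base $(N_k)$ at $x$. This base plays no part in the definition of the metric.

For fixed $n$, the sets $\{d:N_k\subseteq B_d(x,2^{-n})\}$ increase to $Y$. One of them belongs to $\LL$, and then $N_k\subseteq E_n[x]$.

Let $O$ be a neighborhood of $x$. The sets
\[
Z_k=\{d\in Y:B_d(y,2^{-k})\subseteq O\text{ for all }y\in N_k\}
\]
also increase to $Y$. Take $k$ with $Z_k\in\LL$. If $y\in N_k$ and $(y,z)\in E_k$, then some $d\in Z_k$ satisfies $d(y,z)<2^{-k}$, because two members of $\LL$ meet. Thus $z\in O$. In particular, $E_k[x]\subseteq O$. Applying this last conclusion to $N_k$ in place of $O$ gives $m\ge k$ with $E_m[x]\subseteq N_k$. Then $E_m^2[x]\subseteq O$.
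\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Metric spaces are normal in ZF, so (i) implies (ii). Assume (ii), and let $(Y_i)_{i\in I}$ be a family of nonempty sets. In the sum of the spaces $X_{Y_i}$, separate the union of the copies of $H_0$ from the union of the copies of $H_1$. Restricting this one separation to the summands and applying Lemma~\ref{lem:test} gives (iii).

Assume (iii), and let $(X_i)_{i\in I}$ be metrizable spaces. Select a majority on the set of compatible metrics of each $X_i$. Lemma~\ref{lem:vote} gives a family of compatible metrics bounded by $1$. Placing distinct summands at distance $1$ proves (i).
\end{proof}

\section{Sparse structures and random labels}

In this section and the next, $\kappa$ is either $0$ or an infinite cardinal of $L$. The infinite case gives part (a) of Theorem~\ref{thm:model}, and the case $\kappa=0$ gives part (b).

\subsection{Finitely generated intersections}

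Work in $L$. A \emph{structure} is a possibly empty set with unary functions $f_\xi$ for $\xi<\kappa$. Unions of substructures are again substructures. Let $\gen a$ be the substructure generated by $a$, and write $b\preceq a$ if $b\in\gen a$. A structure is \emph{sparse} if $\preceq$ is a well-founded partial order and every intersection $\gen a\cap\gen b$ is finitely generated. Let $\K$ be the class of finitely generated sparse structures in $L$. Its members are finite sets when $\kappa=0$, and have size at most $\kappa$ otherwise. Between structures, $\subseteq$ means substructure.

\begin{lemma}\label{lem:sparse}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item The finitely generated substructures of a sparse structure belong to $\K$. They are closed under binary unions and intersections, and proper inclusion among them is well-founded.
\item If structures $B_j\in\K$ extend $A\in\K$ and pairwise intersect in $A$, their union is sparse. The union of a chain of sparse structures is sparse.
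\item If $\kappa$ is infinite, every sparse structure of size at most $\kappa$ extends to a member of $\K$.
\end{enumerate}
\end{lemma}
\begin{proof}
A finitely generated substructure $A$ is the union of the sets $\gen a$ over its finitely many $\preceq$-maximal points. This gives the closure assertions in (a). Assign to $A$ the natural sum of the ordinals $\omega^{\operatorname{rk}(a)}$ over these points, where $\operatorname{rk}$ is the rank for $\preceq$. Suppose $D\subsetneq A$ is finitely generated. At least one maximal point of $A$ is missing from $D$. Each maximal point of $D$ is either maximal in $A$ or strictly below a missing maximal point. The ordinal assigned to $D$ is therefore smaller.

For (b), if $a\in B_i$, $b\in B_j$, and $i\ne j$, then
\[
\gen a\cap\gen b=(\gen a\cap A)\cap(\gen b\cap A),
\]
which is finitely generated by (a). Every other requirement concerns a single $B_j$, or a single member of the chain. For (c), add to the structure $C$ a point $t$, and let the values $f_\xi(t)$ enumerate $C\cup\{t\}$. The only new intersections are $\gen t\cap\gen b=\gen b$.
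\end{proof}

\subsection{The forcing}

Let $R=2^\omega$, and let $\lambda$ denote the coin-tossing measure on any power $R^A$. A \emph{ground set} is a Borel subset of $R^A$ that depends on countably many coordinates and has a code in $L$. In extensions of $L$ it is interpreted by its code. For $A\subseteq B$, a ground set $S\subseteq R^B$, and $u\in R^A$, put
\[
S_u=\{v\in R^{B\setminus A}:u\cup v\in S\},\qquad
\pr_A S=\{u\in R^A:\lambda(S_u)>0\}.
\]
Then $\pr_AS$ is a ground set, and by the absoluteness of Borel codes and their measures this description of it remains correct in extensions. By Fubini's theorem, almost every member of $S$ restricts to a member of $\pr_AS$.

Fix in $L$ an infinite set $\Omega$ of cardinality greater than $\kappa$. A condition of $\mathbb P$ is a pair $(A,S)$, where $A\in\K$ has its universe inside $\Omega$ and $S\subseteq R^A$ is a ground set of positive measure. Put $(B,T)\le(A,S)$ if $A\subseteq B$ and almost every member of $T$ restricts to a member of $S$. We need one compatibility criterion.
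\begin{quote}
$(\dagger)$ If $B$ and $C$ intersect in a common substructure $A$, and $(C,T)\le(A,\pr_AS)$, then $(B,S)$ and $(C,T)$ are compatible.
\end{quote}
Indeed, $B\cup C\in\K$ by Lemma~\ref{lem:sparse}. The set of points of $R^{B\cup C}$ whose restrictions lie in $S$ and $T$ has measure $\int_T\lambda(S_{u\res A})\,d\lambda(u)>0$.

Let $G$ be $\mathbb P$-generic over $L$, and call $A$ \emph{visible} if $(A,R^A)\in G$. The visible structures form a directed family, closed under taking finitely generated substructures. For visible $A$, the filter $\{S:(A,S)\in G\}$ is generic for the measure algebra of $R^A$. To see this, let $(B,T)\le(A,R^A)$. Any dense subset of the measure algebra has a member $S$ below $\pr_AT$, and
\[
(B,\{u\in T:u\res A\in S\})
\]
extends both $(B,T)$ and $(A,S)$. There is thus a point $r_A\in R^A$, random over $L$, such that $(A,S)\in G$ exactly when $r_A\in S$.

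The maps $r_A$ cohere. Their union $r$ is injective by randomness. Transport the union of the visible structures along $r$, obtaining a structure $M$ whose universe is a set of reals. Each permutation $\pi\in L$ of $\Omega$ is an automorphism of $\mathbb P$. Replacing $G$ by $\pi[G]$ replaces $r$ by $r\circ\pi^{-1}$ and leaves $M$ unchanged.

An \emph{embedding} will mean an injective homomorphism $e:A\to M$ in $L[G]$ with $A\in\K$. It is in particular a point of $R^A$. The map $r^{-1}\circ e$ is an isomorphism onto a visible structure. It is determined by its values on finitely many generators, so it belongs to $L$. After a relabelling in $L$, every embedding therefore has the form $r_A$. Similarly, any embedding extends to one whose range is a prescribed larger finitely generated substructure of $M$.

\begin{lemma}[Embeddings are random]\label{lem:generic}
The following hold in $L[G]$.
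\begin{enumerate}[label=(\alph*)]
\item No embedding belongs to a null ground set.
\item Let $A\subseteq B$ belong to $\K$, let $e:A\to M$ be an embedding, and let $S\subseteq R^B$ be a ground set with $\lambda(S_e)>0$. Then $e$ extends to an embedding that belongs to $S$.
\item For a formula $\varphi$, a structure $A\in\K$, and $z\in L$, there is a ground set $S\subseteq R^A$ such that every embedding $e:A\to M$ satisfies
\[
\varphi(e,M,z)\quad\Longleftrightarrow\quad e\in S.
\]
For fixed $\varphi$, a code for $S$ is definable in $L$ from $A$ and $z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) was shown above. For (b), assume $e=r_A$. Then $(A,\pr_AS)\in G$. Given $(C,T)$ below this condition, take a copy of $(B,S)$ over $A$ whose new points lie in $\Omega\setminus C$. By $(\dagger)$ it is compatible with $(C,T)$. Hence $G$ contains some copy of $(B,S)$ over $A$, and the labels of that copy give the extension.

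For (c), assume that the universe of $A$ lies in $\Omega$, and let $\psi$ be the statement $\varphi(\dot r_A,\dot M,\check z)$. Suppose $(B,T)\le(A,R^A)$ forces $\psi$. Then so does $(A,\pr_AT)$. Otherwise some extension $(C,T')$ of the latter forces $\neg\psi$. A permutation fixing $A$ pointwise moves $B\setminus A$ off $C$. The image of $(B,T)$ still forces $\psi$, and it is compatible with $(C,T')$ by $(\dagger)$, a contradiction. The same argument applies to $\neg\psi$.

The sets $T$ for which $(A,T)$ decides $\psi$ are consequently dense in the measure algebra. Take the $<_L$-least maximal antichain of such sets. It is countable. Let $S$ be the union of the members that force $\psi$. Then $(A,R^A)$ forces $\psi\leftrightarrow\dot r_A\in S$. For an arbitrary embedding $e$ of $A$, extend $r^{-1}\circ e$ to a permutation $\pi\in L$ of $\Omega$. The generic filter $\pi^{-1}[G]$ contains $(A,R^A)$, interprets $\dot r_A$ as $e$, and interprets $\dot M$ as $M$. This proves the equivalence.
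\end{proof}

\subsection{The inner model}

Unless otherwise stated, definability now refers to $L[G]$. A finitely generated substructure $E\subseteq M$ \emph{supports} a set $x$ if $x$ is ordinal definable from $M$ and finitely many members of $E$. If $e$ is an embedding with range $E$, this says exactly that $x$ is ordinal definable from $M$ and $e$. Let $N$ be the class of hereditarily supported sets. By the usual argument for relativized HOD, $N$ is an inner model of ZF. It contains $M$, all embeddings, and every supported subset of $N$.

Fix a class function $\val$, definable from $M$, such that $\alpha\mapsto\val(p,\alpha)$ enumerates the sets ordinal definable from $M$ and $p$. If $x=\val(e,\alpha)$ is a subset of an ordinal $\theta$, Lemma~\ref{lem:generic}(c) gives in $L$ a sequence of ground sets $(S_\gamma)_{\gamma<\theta}$ with $x=\{\gamma:e\in S_\gamma\}$. Thus each set of ordinals in $N$ lies in a measure-algebra extension of $L$. In particular, $N$ and $L$ have the same cardinals.

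\section{The canonical measures}

Fix $D\subseteq A$ in $\K$ and an embedding $d:D\to M$. Let $\Ext(d,A)$ be the set of embeddings of $A$ that extend $d$. For a clopen set $K\subseteq R^{A\setminus D}$, let $K^*$ consist of those $e\in\Ext(d,A)$ with $e\res(A\setminus D)\in K$.

\begin{lemma}[Resampling the parameters]\label{lem:measure}
There is a map $Z\mapsto[Z]$ from $\Pow(\Ext(d,A))\cap N$ into the measure algebra of $R^{A\setminus D}$ in $L[G]$, definable from $M,d,A$, with the following properties. Write $\nu(Z)=\lambda([Z])$.
\begin{enumerate}[label=(\alph*)]
\item The map preserves complements and unions of $\omega$-sequences belonging to $N$, and $[K^*]=K$ for clopen $K$. Hence $\nu\in N$ is, in $N$, a countably additive probability measure on all subsets of $\Ext(d,A)$.
\item Suppose $D\subseteq B\in\K$, $A\cap B=D$, and $c\supseteq d$ is an embedding of $A\cup B$. If $c[B]$ supports $Z$ and $c\res A\in Z$, then $\nu(Z)>0$. In particular, every nonempty $Z$ supported by $\ran d$ has positive measure.
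\end{enumerate}
\end{lemma}
\begin{proof}
A \emph{presentation} of $Z$ consists of an embedding $g:B\to M$ extending $d$, where $A\cap B=D$, and a ground set $S\subseteq R^{A\cup B}$ such that
\[
c\res A\in Z\quad\Longleftrightarrow\quad c\in S
\]
for every embedding $c\supseteq g$ of $A\cup B$. If $Z=\val(g,\alpha)$, a presentation over $g$ comes from Lemma~\ref{lem:generic}(c) applied to the formula $c\res A\in\val(c\res B,\alpha)$. Define $[Z]$ to be the class of $S_g$ modulo null sets.

This does not depend on the presentation. Given two presentations, take an embedding extending $d$ whose range contains both ranges. After relabellings in $L$ that fix $D$, it extends both given embeddings. Adding unused coordinates to the two ground sets leaves their sections unchanged. We may thus assume that the presentations are $(g,S)$ and $(g,S')$. If $S_g\mathbin\triangle S'_g$ had positive measure, Lemma~\ref{lem:generic}(b) would give an embedding $c\supseteq g$ in $S\mathbin\triangle S'$, which is impossible.

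The complement of $S$ presents the complement of $Z$, and the cylinder over $K$ presents $K^*$. A sequence $(Z_n)\in N$ equals $\val(g,\alpha)$ for a single $g$ and $\alpha$. By the uniformity in Lemma~\ref{lem:generic}(c), its terms have presentations $(g,S_n)$ with the sequence of codes in $L$. Then $\bigcup_nS_n$ presents $\bigcup_nZ_n$. Each value of $\nu$ is a supported real, and $\nu$ is supported by $\ran d$, so $\nu\in N$. This proves (a).

For (b), take a presentation $(g,S)$ with $g=c\res B$. Then $c\in S$. The ground set $\{u\in S:u\res B\notin\pr_BS\}$ is null, so it does not contain $c$. Hence $\lambda(S_g)>0$. The last assertion is the case $B=D$.
\end{proof}

\begin{lemma}[Least supports]\label{lem:least}
Every $x\in N$ has a least support.
\end{lemma}
\begin{proof}
Each finitely generated substructure of $M$ is isomorphic to a member of $\K$. By Lemma~\ref{lem:sparse}(a), it is enough to prove that if $E$ and $F$ support $x$, then so does $E\cap F$. Take an embedding $c$ with range $E\cup F$. Let $A,B,D$ be the preimages of $E,F,E\cap F$, and put $d=c\res D$. Choose $\alpha$ with $x=\val(c\res A,\alpha)$. The nonempty sets
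\[
Z_y=\{e\in\Ext(d,A):\val(e,\alpha)=y\}
\]
partition $\Ext(d,A)$. Each is supported by the range of any of its members, and so belongs to $N$. The set $Z_x$ is supported by $F$ and contains $c\res A$. By Lemma~\ref{lem:measure}(b), $\nu(Z_x)>1/n$ for some positive integer $n$.

The set $T=\{y:\nu(Z_y)>1/n\}$ is finite and is ordinal definable from $M$ and $d$. For distinct $y,y'\in T$, the elements $[Z_y]$ and $[Z_{y'}]$ are disjoint and nonzero. Some clopen $K$ therefore satisfies
\[
\nu(Z_y\cap K^*)\ne\nu(Z_{y'}\cap K^*).
\]
Clopen sets have finite codes, which are well-ordered by $<_L$. Comparing the two numbers at the first such $K$ linearly orders $T$, and this order is ordinal definable from $M$ and $d$. Now $x$ is determined by its position in a finite linear order. Hence $\ran d=E\cap F$ supports $x$.
\end{proof}

\begin{lemma}[Random choice]\label{lem:rc}
RC holds in $N$.
\end{lemma}
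\begin{proof}
Let $Y\in N$ be nonempty, with least support $E$. Take an embedding $d$ with range $E$. Some element of $Y$ has the form $\val(e_0,\alpha)$, where $e_0:A\to M$ extends $d$. The set
\[
Z=\{e\in\Ext(d,A):\val(e,\alpha)\in Y\}
\]
is nonempty and supported by $E$, so $\nu(Z)>0$. The map $e\mapsto\val(e,\alpha)$ on $Z$ belongs to $N$. Thus
\[
\mu(W)=\nu\{e\in Z:\val(e,\alpha)\in W\}\big/\nu(Z)
\]
defines in $N$ a countably additive probability measure on $\Pow(Y)$, and $E$ supports $\mu$.

Let $m(Y)$ list the finitely many $\preceq$-maximal points of $E$ in the lexicographic order of $2^\omega$. They generate $E$, so $\mu=\val(m(Y),\beta)$ for some $\beta$. Let $\mu_Y=\val(m(Y),\beta)$ for the least $\beta$ that gives, in $N$, a countably additive probability measure on $\Pow(Y)$. The assignment $Y\mapsto\mu_Y$ is definable from $M$. Its restriction to any set in $N$ therefore belongs to $N$.
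\end{proof}

\begin{lemma}[Well-orderable sets of labels]\label{lem:wo}
Every subset of $M$ that is well-orderable in $N$ lies in a finitely generated substructure. The structure $M$ is not finitely generated.
\end{lemma}
\begin{proof}
A support of a well-order supports each element of its field. So it suffices, for the first assertion, to show that if $E$ supports $m\in M$, then $m\in E$. Otherwise take embeddings $d:D\to M$ and $e:A\to M$ with $d\subseteq e$, $\ran d=E$, and $e(a)=m$ for some $a\in A\setminus D$. The set $\{e'\in\Ext(d,A):e'(a)=m\}$ has positive measure by Lemma~\ref{lem:measure}(b). For each $n$ it is also contained in a set $K^*$ of measure $2^{-n}$, a contradiction.

For the second assertion, add to any $D\in\K$ a point fixed by all the $f_\xi$. By Lemma~\ref{lem:generic}(b), every embedding of $D$ extends to this larger structure, so none is surjective.
\end{proof}

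\begin{lemma}[Uniform witnesses]\label{lem:witness}
Suppose $\kappa$ is infinite, and fix a formula $\varphi$. From $A\in\K$ and $z\in L$ one can define in $L$ an extension $A^+\in\K$ of $A$ with the following property. For every embedding $e:A^+\to M$, if some $y\in N$ satisfies $\varphi(y,e\res A,M,z)$, then some such $y$ is supported by $\ran e$.
\end{lemma}
\begin{proof}
In $L$, let $B$ range over a set of representatives, up to isomorphism over $A$, of the extensions of $A$ in $\K$. Let $S_B$ be the ground set given by Lemma~\ref{lem:generic}(c) for this property of an embedding $g$ of $B$: some $y\in N$ supported by $\ran g$ satisfies $\varphi(y,g\res A,M,z)$. Put $P_B=\pr_AS_B$. By the countable chain condition there is a sequence $(B_n)$ such that $P_B\setminus\bigcup_nP_{B_n}$ is null for every $B$. Take copies $B_{n,j}$ of $B_n$ over $A$, for $n,j<\omega$, that pairwise intersect in $A$. By Lemma~\ref{lem:sparse}, their union extends to some $A^+\in\K$. All selections are made using $<_L$.

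Let $e$ embed $A^+$, and suppose that a witness $y\in N$ exists. Extending $e\res A$ to an embedding whose range supports $y$ gives a member of some $S_B$. By Fubini's theorem and Lemma~\ref{lem:generic}(a), $e\res A\in P_B$. Another application of Lemma~\ref{lem:generic}(a) gives $n$ with $e\res A\in P_{B_n}$.

Fix the coordinates in $A$ at a point of $P_{B_n}$. The events that the restriction to $B_{n,j}$ lies in the copy of $S_{B_n}$ are then independent and have the same positive probability. Hence the points $u\in R^{A^+}$ with $u\res A\in P_{B_n}$ for which all these events fail form a null ground set. The embedding $e$ avoids it. Thus some $e[B_{n,j}]$ supports a witness.
\end{proof}

\begin{lemma}[Dependent choices]\label{lem:dc}
If $\kappa$ is infinite, then $\mathrm{DC}_\kappa$ holds in $N$.
\end{lemma}
\begin{proof}
In $N$, let $F:Y^{<\kappa}\to\Pow(Y)\setminus\{\varnothing\}$. Write $F=\val(e_0,\alpha)$ with $e_0:A_0\to M$. Suppose $(A_\eta)_{\eta\le\xi}\in L$ is a chain in $\K$ beginning with $A_0$, and $e$ is an embedding of $A_\xi$. Put $F^e=\val(e\res A_0,\alpha)$. Attempt to define a sequence $s^e$ of length $\xi$ by letting $s^e(\eta)$ be the first set in the enumeration $\val(e\res A_{\eta+1},\cdot)$ that belongs to $F^e(s^e\res\eta)$. If some step cannot be carried out, $s^e$ is undefined. A single formula expresses ``$s^e$ is defined and $y\in F^e(s^e)$'', using $y,e,M$ and the parameter $(\alpha,(A_\eta)_{\eta\le\xi})\in L$.

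Construct $(A_\xi)_{\xi\le\kappa}$ by recursion in $L$. At a successor stage let $A_{\xi+1}=A_\xi^+$, using Lemma~\ref{lem:witness} for that formula. At a limit stage the union of the earlier structures is sparse and has size at most $\kappa$, so it extends to some $A_\xi\in\K$.

By Lemma~\ref{lem:generic}(b), extend $e_0$ to an embedding $e$ of $A_\kappa$. We show inductively that $s_\xi=s^{e\res A_\xi}$ is defined for all $\xi\le\kappa$. These sequences extend one another, which handles limit stages. If $\xi<\kappa$ and $s_\xi$ is defined, then it is a supported sequence from $Y$, so it belongs to $N$ and to the domain of $F$. The nonempty set $F(s_\xi)$ has a member supported by $e[A_{\xi+1}]$, and hence $s_{\xi+1}$ is defined. Finally, $s_\kappa$ is supported by $\ran e$. It belongs to $N$ and is the required sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
The model $N$ has the cardinals of $L$ and satisfies RC by Lemma~\ref{lem:rc}. By Lemma~\ref{lem:wo}, $M$ is not well-orderable in $N$. For infinite $\kappa$, Lemma~\ref{lem:dc} completes (a).

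For (b), carry out the construction with $\kappa=0$. Finitely generated then means finite, so $M$ is an infinite set of reals with no countably infinite subset in $N$. The injective $n$-tuples from $M$ are ordered lexicographically. CMC would therefore select one such tuple for each $n$, and their entries would form a countably infinite subset of $M$. Thus CMC fails. The final assertion follows because RC implies DUM by Theorem~\ref{thm:char}.
\end{proof}

\section{Consequences and limits}

\begin{corollary}[Products and quasi-metrics]
If ZF is consistent, none of the following implies CMC in ZF: countable sums of metrizable spaces are metrizable; countable products of metrizable spaces are metrizable; the same two statements for quasi-metrizable spaces.
\end{corollary}
\begin{proof}
We show that all four follow from RC. The usual formulas for sums and countable products apply once a compatible metric or quasi-metric has been selected on each space. Let $\mu$ be a countably additive probability measure on all subsets of the set of compatible metrics, or quasi-metrics, bounded by $1$ on $X$. Put
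\[
\rho(x,y)=\int d(x,y)\,\mu(\mathrm{d}d).
\]
The integral is defined by uniform approximation with simple functions, which needs no choice. It preserves the triangle inequality, and symmetry when that holds.

If $O$ is a neighborhood of $x$, then $\mu\{d:B_d(x,2^{-k})\subseteq O\}>1/2$ for some $k$. Hence $B_\rho(x,2^{-k-1})\subseteq O$. Conversely, let $(N_k)$ be a decreasing neighborhood base at $x$, and let $\varepsilon>0$. Some $k$ satisfies $\mu\{d:N_k\subseteq B_d(x,\varepsilon)\}>1-\varepsilon$, and then $\rho(x,y)\le2\varepsilon$ for all $y\in N_k$. Thus $\rho$ is compatible. It vanishes only on the diagonal because $X$ is $T_1$.
\end{proof}

\begin{corollary}[Cohen's first model]
DUM holds in Cohen's first model. Hence DUM and the Boolean prime ideal theorem together do not imply CMC.
\end{corollary}
\begin{proof}
We use the standard facts about this model \cite{HL}, \cite[Chapters 5 and 7]{Jech}. It satisfies the prime ideal theorem. It contains a dense Dedekind-finite set $C\subseteq2^\omega$, so CMC fails as above. Every nonempty set in it is a surjective image of $C^*\times\theta$ for some ordinal $\theta$, where $C^*$ is the set of finite injective tuples from $C$. Finally, the continuity lemma gives the following statement in the model.
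\begin{quote}
For each sequence $(T_n)$ of subsets of $C^*$ there is a finite $E\subseteq C$ such that, whenever $\bar a\in T_n$, there are clopen sets $U_j\ni a_j$ for which replacing any entries $a_j\notin E$ by members of $U_j\cap C$ gives a tuple in $T_n$.
\end{quote}

Work in the model. Given nonempty sets $Y_i$, fix a surjection $\pi$ from $C^*\times\theta$ onto their union. We define a majority on $Y=Y_i$ from $\pi$ and $Y$. Take the lexicographically least $(\alpha,k)$ such that the set $T$ of injective $k$-tuples $\bar a$ with $\pi(\bar a,\alpha)\in Y$ is nonempty. A \emph{box} is a product of $k$ factors, each either a singleton in $C$ or a set $U\cap C$ with $U$ nonempty and clopen. Its \emph{pattern} records the positions of the singletons and the sets $U$. There are countably many patterns. Among the boxes contained in $T$, minimize the number of singletons, and then take the first pattern in a fixed enumeration.

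Only finitely many boxes of this pattern lie in $T$. Indeed, apply the continuity lemma to the set of tuples of their singleton values. An entry outside the resulting $E$ could be replaced by a clopen factor, contrary to minimality. Take the box whose tuple of singleton values is lexicographically least. Enumerate the boxes obtained from it by shrinking its clopen factors, and let $P_0,P_1,\ldots\subseteq Y$ be their images under $\pi(\cdot,\alpha)$.

If $(Z_n)$ increases to $Y$, some $Z_n$ contains some $P_j$. To see this, apply the continuity lemma to the preimages of the $Z_n$ in $T$, at a tuple of the chosen box whose nonsingleton entries avoid $E$. Now put
\[
\LL=\{Z\subseteq Y:\text{for some $j$, }P_j\subseteq Z\text{ and $Z$ meets each of }P_0,\ldots,P_j\}.
\]
Every increasing sequence with union $Y$ has a term in $\LL$. If $Z,Z'\in\LL$ have witnesses $j\le j'$, then $Z'$ meets $P_j\subseteq Z$. So $\LL$ is a majority, and Theorem~\ref{thm:char} applies.
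\end{proof}

Blass's principle SVC says that there is a set $W$ such that every nonempty set is a surjective image of $W\times\theta$ for some ordinal $\theta$. It holds in every symmetric extension of a model of ZFC by set forcing \cite{Blass}. For such models, $\mathrm{DC}_\kappa$ in Theorem~\ref{thm:model} cannot be replaced by choice for all well-ordered families.

\begin{proposition}[Well-ordered choice]\label{prop:svc}
In $\mathrm{ZF}+\mathrm{SVC}$, DUM and choice for well-ordered families together imply AC.
\end{proposition}
\begin{proof}
Let $W$ witness SVC. We may assume it is infinite, and we must well-order it. Let $\chi$ be the least nonzero ordinal that is not a surjective image of $W$. Suppose a filter $\mathcal F$ on $W$ is generated by the tails of an injective $\omega$-sequence. The space $W\cup\{\infty\}$, with $W$ discrete and open and with $\mathcal F$ giving the neighborhoods of $\infty$, is metrizable. One application of DUM selects a metric for every such $\mathcal F$. Let the parameter $p$ code $W$, this selection, and a surjection from some $W\times\theta$ onto $W^{<\chi}$.

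For $x,y\in W$, write $x\le y$ if $x$ is ordinal definable from $p$ and $y$, and let $<$ be the strict part of this preorder. By the choice of $p$, the terms of every sequence in $W^{<\chi}$ have a common upper bound.

We claim that $<$ is well-founded. Otherwise the union $Z$ of all subsets of $W$ without a minimal element is nonempty. For $x\in Z$, let $f(x)$ be the first $y\in Z$ with $y<x$, in the canonical well-order of the sets ordinal definable from $p$ and $x$. Fix $x\in Z$, put $x_n=f^n(x)$, and let $\mathcal F$ be the filter of tails of $(x_n)$. For every $n$, this filter is definable from $p$ and $x_n$. A sufficiently small ball about $\infty$ in its selected metric meets $W$ in a nonempty subset of $\{x_n:n<\omega\}$. The greatest member $x_k$ of that subset is ordinal definable from $p$ and $\mathcal F$. Hence $x_k\le x_{k+1}$, a contradiction.

The rank function of $<$ maps $W$ onto an ordinal below $\chi$. Choose an element of each rank, and let $x$ be an upper bound for them. Then $x$ has the largest rank. For any $y\in W$, an upper bound $z$ of $x$ and $y$ cannot be strictly above $x$, so $y\le z\le x$. Thus every element of $W$ is ordinal definable from $p$ and $x$, and $W$ is well-orderable.
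\end{proof}

\begin{remark}[Where SVC is used]
The well-foundedness argument in Proposition~\ref{prop:svc} works for any set $W$ and uses only DUM. SVC supplies an upper bound inside $W$ for a long sequence of its elements, and turns a well-order of $W$ into AC. We do not know whether it can be omitted.
\end{remark}

\end{document}
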